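\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{qu}[theorem]{Open problem}
\let\leq\leqslant
\let\geq\geqslant

\title{Cliques nearly maximize off-diagonal Ramsey exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of Erd\H os, Faudree, Rousseau, and Schelp on Ramsey size-linear graphs, Brada\v c, Gishboliner, and Sudakov conjectured that $r(G,K_n)=O(n^k)$ whenever $G$ is connected and $e(G)-v(G)$ is smaller than it is for $K_{k+2}$. We prove this conjecture for almost all graphs $G$, and for large $k$ we prove it for all graphs with $1.1k$ in place of $k$. For graphs that are close to complete, we obtain the predicted saving in the exponent up to a constant factor.
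\end{abstract}

The \emph{Ramsey number} $r(G,H)$ is the smallest $N$ for which every $N$-vertex graph either contains $G$ or has $H$ in its complement. Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS} called $G$ \emph{Ramsey size-linear} if\footnote{We write $v(G)$, $e(G)$, and $\bar e(G)$ for the numbers of vertices, edges, and non-adjacent pairs of $G$. In bounds on $r(G,\cdot)$, the implicit constant may depend on $G$.} $r(G,H)=O(e(H))$ for all $H$ without isolated vertices. The smallest graph without this property is $K_4$, and Wigderson \cite{W} showed that there are infinitely many other minimal ones. Nonetheless, $K_4$ is extremal among them: by a result of \cite{EFRS}, a connected graph with $e(G)-v(G)<e(K_4)-v(K_4)$ is always Ramsey size-linear, and in particular satisfies $r(G,K_n)=O(n^2)$.

Brada\v c, Gishboliner, and Sudakov \cite{BGS} proposed that cliques play the same role for every exponent.

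\begin{conjecture}[\cite{BGS}]\label{conj}
If $G$ is connected and $e(G)-v(G)\leq\binom{k+1}2-2$, then $r(G,K_n)=O(n^k)$.
\end{conjecture}

This would be best possible. Indeed, $e(K_{k+2})-v(K_{k+2})=\binom{k+1}2-1$, and Brada\v c \cite{B} recently proved that $r(K_s,K_n)=n^{s-1+o(1)}$ for all $s$. The case $k=3$ of the conjecture is proved in \cite{BGS}, as is its analogue with $K_{n,n}$ in place of $K_n$. For general $k$, the strongest tool comes from Dragani\'c and Sudakov \cite{DS}, who confirmed a conjecture of Alon, Krivelevich, and Sudakov \cite{AKS} by proving that $r(G,K_n)=O(n^{8\Delta-2})$ when $G$ has maximum degree $\Delta$. They also proved that $r(G,K_n)\leq n^{26\sqrt t}$ when $G$ has $t$ edges and no isolated vertices. One can lower the $26$ to $4$ by removing vertices of large degree and applying their first bound, whereas a clique with $t$ edges has exponent about $1.414\sqrt t$. Our main result comes within ten percent of this value.

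\begin{theorem}\label{thm:main}
Every graph $G$ with at most $t$ edges satisfies $r(G,K_n)=O(n^{f(t)})$, where
\[
f(t)=\Big(\sqrt{1+\sqrt2}+o(1)\Big)\sqrt t\approx1.554\sqrt t .
\]
Moreover, if $k$ is sufficiently large, then every connected graph $G$ with $e(G)-v(G)\leq\binom{k+1}2-2$ satisfies $r(G,K_n)=O(n^{1.1k})$.
\end{theorem}

The difficulty lies with dense graphs. For a typical graph on $v$ vertices, Conjecture~\ref{conj} predicts an exponent of at most $(1/\sqrt2+o(1))v\approx0.707v$. Here the bounds above are weaker than the trivial exponent $v-1$, and the bound $O(n^{\operatorname{tw}(G)})$ of \cite{BGS} in terms of treewidth gives only $v-o(v)$. For such graphs we prove the conjecture itself.

\begin{theorem}\label{thm:random}
As $v\to\infty$, almost every graph $G$ on $v$ vertices satisfies $r(G,K_n)=O(n^{0.7v})$. In particular, Conjecture~\ref{conj} holds for almost all graphs.
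\end{theorem}

The conjecture is most delicate when $G$ is nearly complete. If every vertex has $D$ non-neighbors, where $1\ll D\ll v(G)$, it predicts that the trivial exponent can be lowered by about $D/2$. We lower it by $\lfloor D/2.62\rfloor$, and we need only a few vertices to have this many non-neighbors.

\begin{theorem}\label{thm:dense}
Let $c=(3+\sqrt5)/2<2.62$. If $G$ has $s\geq1$ vertices which each have at least $cs$ non-neighbors, then $r(G,K_n)=O(n^{v(G)-1-s})$.
\end{theorem}

We do not settle Conjecture~\ref{conj} in full, and we say at the end where the method stops.

Our starting point is the idea of Dragani\'c and Sudakov \cite{DS} to embed $G$ in rounds, guided by a clique of the host graph: if some vertex of $G$ is never embedded, then the images of its neighbors nearly determine the guiding clique, and so there are too few cliques. We depart from their argument in three ways. The vertices of the clique are themselves used as images, conflicts within a round are decided in favor of the vertex with more candidates, and the possible images of a neighborhood are counted by comparison with cliques.

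Throughout, $\Gamma$ is a graph on $N$ vertices with no independent set of size $n$. By Tur\'an's theorem,
\begin{equation}\label{eq:turan}
\text{every $X\subseteq V(\Gamma)$ contains at least $|X|^2/n$ ordered pairs of adjacent or equal vertices.}
\end{equation}
By a \emph{homomorphism} of a graph $F$ we mean a map $V(F)\to V(\Gamma)$ sending adjacent vertices to adjacent or equal vertices. We write $\hom(F)$ for the number of these, and set $\kappa_m=\hom(K_m)$, so that $\kappa_0=1$ and $\kappa_1=N$. The proofs rest on five lemmas. The first is the usual way of counting cliques in locally dense graphs; compare \cite{KNRS}.

\begin{lemma}\label{lem:cliques}
Suppose that $N\geq Cn^{r-1}$, where $C\geq r^2$. Then $\kappa_r\geq Cn^{\binom q2}\kappa_{r-q}$ for all $1\leq q\leq r$, and $\Gamma$ contains at least $\kappa_r/2$ ordered cliques on $r$ vertices.
\end{lemma}

\begin{proof}
For a homomorphism $\psi$ of $K_{m-1}$, let $X_\psi$ be the set of vertices which extend it to a homomorphism of $K_m$. By \eqref{eq:turan} and Cauchy--Schwarz,
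\[
\kappa_{m+1}\geq\frac1n\sum_\psi|X_\psi|^2\geq\frac{\kappa_m^2}{n\kappa_{m-1}}.
\]
Hence $\kappa_{m+1}/\kappa_m\geq N/n^m\geq Cn^{r-1-m}$, and the first claim follows by multiplying these inequalities for $r-q\leq m<r$. The number of non-injective homomorphisms of $K_r$ is at most $\binom r2\kappa_{r-1}\leq\kappa_r/2$, which gives the second.
\end{proof}

The next lemma says that cliques control the count of every other graph from above. Its proof is a form of Zykov's symmetrization \cite{Z}, applied to the graph being counted.

\begin{lemma}\label{lem:sym}
Every graph $F$ satisfies $\hom(F)\leq n^{\bar e(F)}\kappa_{v(F)}$.
\end{lemma}

\begin{proof}
Call $n^{e(F)}\hom(F)$ the weight of $F$. Among the graphs of maximum weight on a given vertex set, let $F$ have the most edges. It suffices to show that $F$ is complete, so suppose that $x,y$ are distinct and non-adjacent. Let $F_x$ be obtained from $F$ by giving $y$ the neighborhood of $x$, and define $F_y$ symmetrically. For a homomorphism $\psi$ of $F-\{x,y\}$, let $X_\psi$ and $Y_\psi$ be the sets of valid images of $x$ and $y$. Then
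\[
\hom(F)^2=\Big(\sum_\psi|X_\psi||Y_\psi|\Big)^2\leq\sum_\psi|X_\psi|^2\sum_\psi|Y_\psi|^2=\hom(F_x)\hom(F_y).
\]
Since $e(F_x)+e(F_y)=2e(F)$, both $F_x$ and $F_y$ have maximum weight, and we may assume that $e(F_x)\geq e(F)$. Applying \eqref{eq:turan} to each $X_\psi$ shows that adding the edge $xy$ to $F_x$ does not decrease its weight. This contradicts the choice of $F$.
\end{proof}

We now come to the embedding lemma. Suppose that distinct vertices $z_1,\dots,z_r$ of $G$ have been chosen, with $r\geq1$. We call them the \emph{anchors}, and write $U$ for the set of remaining vertices. For $u,y\in U$ and $0\leq i\leq r$, let
\[
x_i(u)=|\{\ell\leq i:z_\ell\not\sim u\}|\qquad\text{and}\qquad x_i(y,u)=|\{\ell\leq i:z_\ell\not\sim y,\ z_\ell\sim u\}|,
\]
where $\sim$ denotes adjacency in $G$. Let $N_U(u)$ be the set of neighbors of $u$ in $U$. Below, $\tau(u)$ is the round in which $u$ is embedded.

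\begin{lemma}\label{lem:embed}
There is a constant $C=C(G)$ such that, if $N\geq Cn^{r-1}$, then some function $\tau:U\to\{1,\dots,r,\infty\}$ has the following properties.
\begin{enumerate}
\item[(a)] If $\tau$ is finite everywhere, then $\Gamma$ contains $G$.
\item[(b)] Let $u\in U$ and $0\leq i\leq r$ satisfy $\tau(u)>i$, and set
\[
Y=\{y\in N_U(u):\tau(y)\leq i\},\qquad q=x_i(u)-|Y|,\qquad R=\bar e(G[Y])+\sum_{y\in Y}x_{\tau(y)}(y,u).
\]
Then $q\leq0$ or $\binom q2<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=v(G)$. Choose a uniformly random ordered clique $(w_1,\dots,w_r)$ in $\Gamma$, and map each $z_\ell$ to $w_\ell$. We embed vertices of $U$ in rounds $1,\dots,r$. At the start of round $\ell$, the \emph{candidate set} $A_\ell(u)$ of an unembedded vertex $u$ is the common neighborhood in $\Gamma$ of
\begin{itemize}
\item the vertices $w_{\ell+1},\dots,w_r$,
\item the vertices $w_j$ with $j<\ell$ and $z_j\sim u$, and
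\item the images of the vertices of $N_U(u)$ embedded in earlier rounds.
\end{itemize}
Call $u$ \emph{ready} if $u\not\sim z_\ell$ and $|A_\ell(u)|\geq2h$. Go through the ready vertices in non-increasing order of $|A_\ell(u)|$, breaking ties by a fixed rule, and select each one which has no neighbor already selected in this round. Then map each selected vertex $u$ in turn to a uniformly random unused vertex of $A_\ell(u)$, and set $\tau(u)=\ell$. Fewer than $h$ vertices are in use, so each possible image has probability at most $2/|A_\ell(u)|$. Vertices which are never selected receive $\tau(u)=\infty$.

The resulting map is injective and preserves all edges between embedded vertices, so (a) holds. An image chosen in some round is adjacent to all later vertices of the clique, and therefore
\begin{equation}\label{eq:member}
w_\ell\in A_\ell(u)\quad\text{for every $u$ which is unembedded at the start of round $\ell$.}
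\end{equation}

We show that (b) holds with positive probability. Fix $u$, $i$, a set $Y\subseteq N_U(u)$, and prospective values $\tau(y)\leq i$ for $y\in Y$, such that $q\geq1$ and $R\leq\binom q2$. Let $\mathcal E$ be the event that $u$ is unembedded after round $i$, and that the vertices of $N_U(u)$ embedded by then are exactly those of $Y$, in the prescribed rounds. The number of such events is bounded in terms of $G$, so it suffices to prove that $\Pr(\mathcal E)\leq2(2h)^r/C$.

Let $S=\{\ell\leq i:z_\ell\not\sim u\}$. Let $F$ be the graph on $\{z_\ell:\ell\notin S\}\cup Y$ whose non-edges are the non-edges of $G[Y]$ and the pairs $yz_\ell$ with $y\in Y$, $\ell\notin S$, $\ell\leq\tau(y)$, and $z_\ell\not\sim y$. Then $v(F)=r-q$ and $\bar e(F)=R$. If $\mathcal E$ occurs, the images of the vertices of $F$ form a homomorphism $\psi$ of $F$. Moreover, for each $\ell\in S$, the set $A_\ell=A_\ell(u)$ is determined by $\psi$ and the vertices $w_j$ with $j\in S$ and $j>\ell$.

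We claim that the probability that $\mathcal E$ occurs with given values of $\psi$ and $(w_\ell)_{\ell\in S}$ is at most
\begin{equation}\label{eq:product}
\frac2{\kappa_r}\prod_{\ell\in S}\frac{2h}{|A_\ell|}.
\end{equation}
These values specify the whole clique, which is chosen with probability at most $2/\kappa_r$ by Lemma~\ref{lem:cliques}. The factors with $|A_\ell|<2h$ exceed $1$, so consider an index $\ell\in S$ with $|A_\ell|\geq2h$. Condition on any outcome of the earlier rounds which is consistent with $\mathcal E$ and the given values. This outcome determines which vertices are selected in round $\ell$. As $u$ is ready but not selected, some $y\in Y$ with $|A_\ell(y)|\geq|A_\ell|$ is selected, and it is mapped to $\psi(y)$ with probability at most $2/|A_\ell|$. Multiplying over the rounds proves the claim.

Now sum \eqref{eq:product} over the choices of $w_\ell$ for $\ell\in S$, starting with the smallest $\ell$. By \eqref{eq:member}, $w_\ell$ ranges over a subset of $A_\ell$, and none of the sets $A_j$ with $j\geq\ell$ depends on it. So each summation contributes a factor of at most $2h$. Summing also over $\psi$, and applying Lemmas~\ref{lem:sym} and~\ref{lem:cliques}, we find that
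\[
\Pr(\mathcal E)\leq2(2h)^r\,\frac{\hom(F)}{\kappa_r}\leq2(2h)^r\,\frac{n^R\kappa_{r-q}}{\kappa_r}\leq\frac{2(2h)^r}{C}.\qedhere
\]
\end{proof}

As a first example, take any graph of maximum degree $\Delta\geq1$, and add $2\Delta$ isolated vertices to serve as the anchors. For $i=2\Delta$, a vertex with $\tau(u)=\infty$ would have $q\geq\Delta$ and $R\leq\binom\Delta2$, contrary to (b). So the exponent $8\Delta-2$ of \cite{DS} can be replaced by $2\Delta-1$.

For dense graphs we must use (b) for all $i$ at once. The point is that $u$ can remain unembedded only if many of its neighbors are embedded early, and such neighbors contribute little to $R$.

\begin{lemma}\label{lem:criterion}
Let $G$ have anchors $z_1,\dots,z_r$, and let $E\geq1$. Suppose that for every $u\in U$ there are numbers $0<\sigma\leq1$, $\beta\geq0$, $\gamma\geq1/2$, and $\lambda>0$ with
\[
\sigma\lambda\geq1+\sqrt{\beta\lambda+\gamma}\qquad\text{and}\qquad|N_U(u)|\leq\frac r\lambda-5E,
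\]
such that for all $i\leq r$, all $y\in N_U(u)$, and all $Y\subseteq N_U(u)$,
\[
x_i(u)\geq\sigma i-E,\qquad x_i(y,u)\leq\beta i+E,\qquad\bar e(G[Y])\leq\frac\gamma2|Y|^2+E|Y|.
\]
Then $r(G,K_n)=O(n^{r-1})$.
\end{lemma}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:embed}, and suppose that $\tau(u)=\infty$ for some $u$. Let $a_1\leq\dots\leq a_J$ be the finite values of $\tau$ on $N_U(u)$, listed with multiplicity, and let $a_{J+1}=r+1$. We show by induction that $a_m\leq\lambda(m+4E)$ for all $m$. This gives $r+1\leq\lambda(J+5E)\leq r$, a contradiction.

Let $m\geq0$, and assume the bound for $a_1,\dots,a_m$. If $m\geq1$ and $a_{m+1}=a_m$, there is nothing to prove. Otherwise, apply Lemma~\ref{lem:embed}(b) with $i=a_{m+1}-1$. Then $|Y|=m$, and
\[
2R\leq\gamma m^2+4Em+2\beta\sum_{j=1}^m a_j\leq\gamma m^2+4Em+\beta\lambda(m^2+m+8Em)\leq(\beta\lambda+\gamma)(m+1+4E)^2.
\]
On the other hand, (b) implies that $\sigma(a_{m+1}-1)-E-m\leq q\leq1+\sqrt{2R}$. Therefore
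\[
\sigma a_{m+1}\leq m+E+2+\sqrt{2R}\leq\big(1+\sqrt{\beta\lambda+\gamma}\big)(m+1+4E)\leq\sigma\lambda(m+1+4E).\qedhere
\]
\end{proof}

The last lemma lets us discard vertices of small degree. It is the argument of \cite{DS}, started from a given copy of the rest of the graph.

\begin{lemma}\label{lem:light}
Let $\delta\geq1$ be an integer, and let $G'$ be obtained from $G$ by deleting a set of vertices whose degrees in $G$ are at most $\delta$. If $r(G',K_n)=O(n^b)$ for some $b\geq6\delta$, then $r(G,K_n)=O(n^{b+3\delta})$.
\end{lemma}

\begin{proof}
Let $h=v(G)$ and $g=3\delta$, and suppose that $N\geq Cn^{b+g}$ for a large constant $C$. Set $V_g=V(\Gamma)$. For $i=g,\dots,1$, choose $w_i$ uniformly among the vertices of $V_i$ with at least $|V_i|/(4n)$ neighbors in $V_i$, and let $V_{i-1}$ be its neighborhood in $V_i$. Each of these sets has size at least $N/(4n)^g\geq\max\{N^{2/3},4n,r(G',K_n)\}$. As $\Gamma$ has no independent set of size $n$, at most $|V_i|/4+n\leq|V_i|/2$ vertices are ineligible to be $w_i$.

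Given $T\subseteq V(\Gamma)$ with $|T|\leq\delta$, call $i$ \emph{thin} for $T$ if some subset of $T$ has fewer than $h$ common neighbors in $V_i$, one of which is $w_i$. Conditionally on $w_{i+1},\dots,w_g$, this has probability at most $2^{\delta+1}hN^{-2/3}$. So the probability that some $T$ has at least $2\delta$ thin indices is $O(N^{\delta-4\delta/3})<1$. Fix a choice for which no $T$ does.

Embed $G'$ in $V_0$, and embed the other vertices in rounds $1,\dots,g$. In round $i$, the candidates for a vertex are the common neighbors in $V_i$ of the images of its embedded neighbors. Among the unembedded vertices with at least $h$ candidates, take a maximal independent set, and map its members to distinct unused candidates. All images chosen before round $i$ lie in $V_{i-1}$, so $w_i$ is a candidate for every unembedded vertex in round $i$. If $u$ is never embedded, then it has $h$ or more candidates in at most $\delta$ rounds, since each such round embeds one of its neighbors. At least $2\delta$ indices are then thin for the set of images of its neighbors, which is impossible.
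\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t$ is large and that $G$ has no isolated vertices, so that $v(G)\leq2t$. Let
\[
r=\Big\lceil\sqrt{(1+\sqrt2)t}+t^{2/5}\Big\rceil,\qquad E=t^{1/3},\qquad T=(\sqrt2-1)r-5E,
\]
and note that $rT\geq t$. Choose a partition $V(G)=K\cup U$ maximizing $\frac32e(G[K])+e(K,U)-T|K|$. For a vertex $u$, let $a(u)$ and $j(u)$ be its numbers of neighbors in $K$ and in $U$. Moving $u$ to the other part shows that
\[
\frac{a(u)}2+j(u)\leq T\quad\text{if }u\in U,\qquad\qquad\frac{a(u)}2+j(u)\geq T\quad\text{if }u\in K.
\]
Summing the second inequality over $K$ gives $T|K|\leq t$, so $|K|\leq r$. Add new isolated vertices to $K$ until $|K|=r$, and take the vertices of $K$, in a uniformly random order, as the anchors.

For $u\in U$, let $\rho=a(u)/r\leq2T/r<1$. By Hoeffding's inequality for sampling without replacement \cite{H}, the number of neighbors of $u$ among $z_1,\dots,z_i$ differs from $\rho i$ by more than $E$ with probability at most $2e^{-2E^2/r}$. There are at most $2tr$ pairs $(u,i)$, so we may fix an order in which this never happens. We apply Lemma~\ref{lem:criterion} with
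\[
\sigma=1-\rho,\qquad\beta=\rho,\qquad\gamma=1,\qquad\lambda=\frac{2-\rho}{(1-\rho)^2}.
\]
The conditions on $x_i(u)$, $x_i(y,u)$, and $\bar e(G[Y])$ are immediate, and $\sigma\lambda=1+\frac1{1-\rho}=1+\sqrt{\beta\lambda+\gamma}$. Finally, by the AM--GM inequality,
\[
\frac\rho2+\frac1\lambda=\frac{2-\rho}2+\frac1{2-\rho}-1\geq\sqrt2-1,
\]
and hence $|N_U(u)|=j(u)\leq T-\rho r/2\leq r/\lambda-5E$. Thus $r(G,K_n)=O(n^{r-1})$, which proves the first statement.

For the second, we begin by removing leaves. If we repeatedly delete vertices of degree less than $v(G)$ from $\Gamma$, then the deleted vertices induce a $v(G)$-colorable graph, so there are at most $v(G)n$ of them. In what remains, any copy of $G$ minus a leaf extends to a copy of $G$. Removing a leaf therefore changes $r(G,K_n)$ by $O(n)$, and it does not change $e(G)-v(G)$. This deals with trees, and otherwise lets us assume that $G$ has minimum degree at least $2$.

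We have $\sum_u(\deg u-2)=2(e(G)-v(G))<k^2+k$, and all terms are non-negative. Let $\delta=\lceil\sqrt k\rceil$, and let $G'$ be induced by the vertices of degree greater than $\delta$. Then $v(G')\leq(k^2+k)/(\delta-1)$, and
\[
e(G')\leq\frac{k^2+k}2+v(G')=\Big(\frac12+o(1)\Big)k^2.
\]
By the first statement and Lemma~\ref{lem:light}, $r(G,K_n)=O(n^b)$ for some $b=\big(\sqrt{(1+\sqrt2)/2}+o(1)\big)k$. Since $\sqrt{(1+\sqrt2)/2}<1.099$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $G$ be a uniformly random graph on $v$ labeled vertices, let the first $r=\lfloor0.7v\rfloor$ of them be the anchors, and let $E=v^{2/3}$. By Hoeffding's inequality and the union bound, with probability $1-o(1)$ we have
\[
x_i(u)\geq\frac i2-E,\qquad x_i(y,u)\leq\frac i4+E,\qquad\bar e(G[Y])\leq\frac{|Y|^2}4+E|Y|,\qquad|N_U(u)|\leq0.15v+E
\]
for all distinct $u,y\in U$, all $i\leq r$, and all $Y\subseteq U$. (The third inequality fails for a given $Y$ with probability at most $e^{-4E^2}=o(2^{-v})$.) Take $\sigma=\gamma=1/2$, $\beta=1/4$, and $\lambda=4.6$. Then $\sigma\lambda=2.3>1+\sqrt{1.65}$, and $r/\lambda>0.152v\geq|N_U(u)|+5E$ for large $v$. So Lemma~\ref{lem:criterion} gives $r(G,K_n)=O(n^{0.7v})$.

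Almost every graph has $(1/4+o(1))v^2$ edges, so it satisfies the hypothesis of Conjecture~\ref{conj} only when $k\geq(1/\sqrt2-o(1))v>0.7v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $U$ consist of the $s$ given vertices, and let the other $r=v(G)-s$ vertices be the anchors, in any order. Take $\tau$ from Lemma~\ref{lem:embed}. List $U$ as $y_1,\dots,y_s$ in non-decreasing order of $\tau$, and let $j_i$ be the number of $y\in U$ with $\tau(y)\leq i$. We claim that, for $0\leq i\leq r$, any $u\in U$ with $\tau(u)>i$ has at most $cj_i+1$ non-neighbors among $z_1,\dots,z_i,y_1,\dots,y_{j_i}$.

We use induction on $i$, the case $i=0$ being trivial. Write $j=j_i$. For $m\leq j$, the claim for round $\tau(y_m)-1$ implies that $y_m$ has at most $c(m-1)+2$ non-neighbors among $z_1,\dots,z_{\tau(y_m)},y_1,\dots,y_{m-1}$. In the notation of Lemma~\ref{lem:embed}(b), it follows that $R\leq c\binom j2+2j$. The number of non-neighbors of $u$ that we wish to bound is $x_i(u)+j-|Y|=q+j$. If it exceeds $cj+1$, then $q>(c-1)j+1$. Since $(c-1)^2=c$ and $c-1>4-c$, this gives
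\[
q(q-1)>cj^2+(c-1)j\geq cj^2+(4-c)j\geq2R,
\]
contrary to (b). This proves the claim.

If $\tau(u)=\infty$, then $j_r\leq s-1$, and $u$ has at most $cj_r+1+(s-1-j_r)<cs$ non-neighbors in $G$, contrary to assumption. So $\tau$ is finite everywhere, and $\Gamma$ contains $G$ once $N\geq Cn^{r-1}$.
\end{proof}

We have not tried to optimize the constant $1.1$, but we do not expect a better choice of anchors to reduce it to $1$. Each embedded vertex may have only boundedly many candidates, so each non-edge that it uses can cost a factor of $n$ in Lemma~\ref{lem:sym}, with no gain in the number of embeddings. This is why Theorem~\ref{thm:dense} has the constant $2.62$ where Conjecture~\ref{conj} calls for $2$. The following special case of the conjecture therefore seems to need a new idea.

\begin{qu}
Suppose that every vertex of $G$ has at least $D$ non-neighbors. Prove that $r(G,K_n)=O(n^{v(G)-(1/2-o(1))D})$, where the $o(1)$ term tends to $0$ as $D\to\infty$.
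\end{qu}

\begin{thebibliography}{9}
\bibitem{AKS} N. Alon, M. Krivelevich, and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} \textbf{12} (2003), 477--494.

\bibitem{B} D. Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{BGS} D. Brada\v c, L. Gishboliner, and B. Sudakov, On Ramsey size-linear graphs and related questions, arXiv:2202.10388.

\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{EFRS} P. Erd\H os, R. J. Faudree, C. C. Rousseau, and R. H. Schelp, Ramsey size linear graphs, \emph{Combin. Probab. Comput.} \textbf{2} (1993), 389--399.

\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{KNRS} Y. Kohayakawa, B. Nagle, V. R\"odl, and M. Schacht, Weak hypergraph regularity and linear hypergraphs, \emph{J. Combin. Theory Ser. B} \textbf{100} (2010), 151--160.

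\bibitem{W} Y. Wigderson, Infinitely many minimally non-Ramsey size-linear graphs, arXiv:2409.05931.

\bibitem{Z} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.} \textbf{24(66)} (1949), 163--188.
\end{thebibliography}

\end{document}
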